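\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks

\title[Sharp one-sided regularity]{Sharp one-sided regularity of entropy solutions of dispersive equations of any negative order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Burgers' equation with a dispersive term of order $-\alpha$ whose kernel is singular only at the origin. For every $\alpha>0$, all $L^2$ data give rise to global entropy solutions. Every entropy solution obeys an Oleinik estimate with modulus $h$, $h\log^2(1/h)$ or $h^\alpha\log(1/h)$, according as $\alpha>1$, $\alpha=1$ or $\alpha<1$, and the logarithms cannot be weakened. This covers the Whitham and Burgers--Hilbert equations. We also show that the H\"older exponent of M{\ae}hlen and Xue is optimal when the kernel may be rough away from the origin.
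\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the Cauchy problem
\begin{equation}\label{main}
u_t+\tfrac12(u^2)_x=K*u,\qquad u(0,\cdot)=u_0\in L^2(\R),
\end{equation}
where $K\in C^1(\R\setminus\{0\})$ is odd and, for some $\alpha,\kappa>0$,
\begin{equation}\label{H}
|K'(z)|\le\kappa|z|^{\alpha-3}\quad(0<|z|\le1),\qquad \|K\|_{H^1(1,\infty)}\le\kappa .
\end{equation}
The model is $K=G'$ with $\widehat G(\xi)$ behaving like $\pm|\xi|^{-\alpha}$ at high frequencies. Examples are the Whitham equation, where $\widehat G=-(\tanh\xi/\xi)^{1/2}$ and $\alpha=\frac12$ (see \cite{EW} for its kernel), the Burgers--Hilbert equation, where $K=1/(\pi z)$ and $\alpha=1$, the fractional KdV equations $\widehat G=|\xi|^{-\alpha}$ with $0<\alpha<1$, and the Bessel potentials $\widehat G=(1+\xi^2)^{-\alpha/2}$. Condition \eqref{H} weakens as $\alpha$ decreases, and our conclusions are the same for all $\alpha>1$. We therefore assume $0<\alpha<2$.

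\subsection{Outline of main results}
M{\ae}hlen and Xue \cite{MX} treated odd kernels $K=G'$ with $G,K\in L^1(\R)$. They proved that entropy solutions are one-sided H\"older continuous with exponent $\frac{1+s}2$, provided $s\in[0,1]$ and
\[
|K|_{TV^s}:=\sup_{h>0}h^{-s}\|K(\cdot+h)-K\|_{L^1}<\infty .
\]
For a Bessel potential with $1<\alpha<2$ this gives the exponent $\alpha/2$. For $\alpha\le1$ it does not apply.

Theorem \ref{thm:reg} raises the exponent to $1$ when $\alpha>1$. When $\alpha\le1$ it gives the exponent $\alpha$ with a logarithmic correction, and Theorem \ref{thm:log} shows that exactly this correction is needed. The estimate yields global entropy solutions for every $\alpha>0$ (Theorem \ref{thm:ex}) and a criterion for the formation of discontinuities (Corollary \ref{cor:life}). Some assumption like \eqref{H} is unavoidable: by Theorem \ref{thm:rough}, the exponent $\frac{1+s}2$ is the best possible in terms of $|K|_{TV^s}$.

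In \cite{MX} the dispersive term is controlled through the height of the solution. We control it through the deviation of $u$ from the speed of a backward characteristic. Displacing the characteristic increases its action by the integrated \emph{square} of this deviation, whereas the dispersive term is \emph{linear} in it. This closes an estimate at every scale (Lemma \ref{lem:key}). The logarithm comes from compression waves that focus on one side of the characteristic.

\subsection{Earlier work}
Grunert and Nguyen \cite{GN} proved a one-sided Lipschitz bound for the Burgers--Poisson equation, whose kernel has bounded variation. Bressan and Nguyen \cite{BN} constructed global entropy solutions of the Burgers--Hilbert equation and bounded their height. De Nitti \cite{DN} recently proved that these solutions are unique. Ftaka and Nguyen \cite{FN} extended the existence theory to convex fluxes and $L^2$-bounded singular integrals. For integrable kernels they also obtained an Oleinik-type inequality and fractional $BV$ regularity.

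In all these works $K*$ is bounded on $L^2$, which fails for the examples with $\alpha<1$. Saut and Wang \cite[Section 8]{SW} asked whether the Whitham equation and the fractional KdV equations in this range have global entropy solutions. We know of no earlier answer; see \cite{CM} for a dissipative variant. Gradient blow-up of smooth solutions is known \cite{Hur,SW,OP}, as is the existence of cusped travelling waves \cite{EW,TWW}.

Several of our tools are borrowed. Proving semiconcavity by displacing a minimizer symmetrically is classical \cite{CS}, and it was used with H\"older coefficients in \cite{CC}. Dafermos \cite{Da} obtained quadratic control by integrating a balance law between a characteristic and its translate. Lemma \ref{lem:key} is a time-dependent relative of the second-difference estimates at the crest of a highest wave in \cite{EW,EMV}.

\subsection{The entropy formulation}
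Fix a smooth even $\chi\colon\R\to[0,1]$ that is supported in $[-1,1]$ and equals $1$ on $[-\frac12,\frac12]$. Put
\[
K_1=(1-\chi)K\in H^1(\R),\qquad G_0(z)=-\int_{|z|}^\infty\chi K .
\]
Then $G_0$ is even, integrable and supported in $[-1,1]$, and
\begin{equation}\label{G0}
|G_0'(z)|\le C|z|^{\alpha-2},\qquad|G_0''(z)|\le C|z|^{\alpha-3}\qquad(z\ne0).
\end{equation}
Unless stated otherwise, constants depend only on $\alpha$ and $\kappa$. We interpret $K*u$ as the distribution $P_x$, where
\[
P(t,x)=(G_0*u)(t,x)+\int_0^x(K_1*u)(t,y)\dd y .
\]

A \emph{weak solution} on $[0,T)$ is a distributional solution $u\in C([0,T),L^1_\loc(\R))$ of \eqref{main} that is bounded on $[t_0,t_1]\times\R$ whenever $0<t_0<t_1<T$ and satisfies
\[
\mu:=\sup_t\|u(t)\|_{L^2}<\infty .
\]
For $t>0$ the function $P$ is then continuous, and there is a locally Lipschitz $U$ with
\[
U_x=u,\qquad U_t+\tfrac12U_x^2=P\quad\text{a.e.}
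\]
The action of a Lipschitz curve $\eta\colon[t_0,t_1]\to\R$ is $\A(\eta)=\int_{t_0}^{t_1}\big(\frac12\dot\eta^2+P(t,\eta)\big)\dd t$. Suppose that, for a.e.\ $t$, $U$ is differentiable and satisfies these equations at $(t,\eta(t))$. Then the chain rule gives
\begin{equation}\label{id}
\A(\eta)-\big[U(t,\eta(t))\big]_{t_0}^{t_1}=\frac12\int_{t_0}^{t_1}\big(u(t,\eta)-\dot\eta\big)^2\dd t .
\end{equation}
By Fubini's theorem this applies to almost every translate of a given curve. Hence the left-hand side is non-negative for \emph{every} Lipschitz curve.

\begin{definition}
A \emph{characteristic} is a Lipschitz curve for which the left-hand side of \eqref{id} vanishes. A weak solution is an \emph{entropy solution} if, for all $0<t_0<t_1<T$ and $x\in\R$, some characteristic on $[t_0,t_1]$ ends at $x$.
\end{definition}

In other words, $U$ is given by the Lax--Oleinik formula for viscosity solutions. This makes sense even if $K*u$ is not a function. Weak solutions that satisfy Kru\v zkov's inequalities, such as those constructed in \cite{BN,MX}, are entropy solutions in this sense. For $\alpha>\frac12$ the two notions coincide (Lemma \ref{lem:kr}).

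Restrictions of characteristics are characteristics, and they minimize the action among curves with the same endpoints. If $|u|\le M$, a characteristic $\gamma$ satisfies
\begin{equation}\label{speed}
|\dot\gamma|\le2M\quad\text{a.e.}
\end{equation}
Indeed, comparison with a constant curve gives
\[
\A(\gamma|_{[t,t']})\le M|\gamma(t')-\gamma(t)|+\int_t^{t'}P(\sigma,\gamma(t))\dd\sigma,
\]
and letting $t'\to t$ yields $\frac12\dot\gamma^2\le M|\dot\gamma|$.

\subsection{Two moduli}
For $h\ge1$ set $\lambda(h)=\omega(h)=h$. For $0<h\le1$ set
\[
\lambda(h)=\begin{cases}h^\alpha,&\alpha<1,\\ h\log(e/h),&\alpha=1,\\ h,&\alpha>1,\end{cases}
\qquad
\omega(h)=\begin{cases}h^\alpha\log(e/h),&\alpha<1,\\ h\log^2(e/h),&\alpha=1,\\ h,&\alpha>1.\end{cases}
\]
Then $h\le\lambda(h)\le\omega(h)$, the function $\lambda$ is increasing, and $\lambda(h)/h$ and $\omega(h)/h$ are non-increasing. With $a:=\frac12\min\{\alpha,1\}$ we also have $\omega(r)\le C(r/h)^a\omega(h)$ for $r\le h$. We write $\Delta_r^2f(x)=f(x+r)+f(x-r)-2f(x)$, always in the space variable.

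\section{Main results}
The first theorem is proved in Section \ref{sec:ex}. Its new content is the range $\alpha<1$.

\begin{theorem}[Global existence]\label{thm:ex}
Assume \eqref{H}. For every $u_0\in L^2(\R)$, problem \eqref{main} has an entropy solution on $[0,\infty)$ with $\|u(t)\|_{L^2}\le\|u_0\|_{L^2}$ for all $t$, and $u(t)\to u_0$ in $L^2(\R)$ as $t\to0$.
\end{theorem}

The central result, proved in Section \ref{sec:reg}, holds for all entropy solutions, however they are constructed. We identify $u(t)$ with its left-continuous representative.

\begin{theorem}[One-sided regularity]\label{thm:reg}
Assume \eqref{H}. There is $C=C(\alpha,\kappa)$ such that every entropy solution on $[0,T)$ satisfies, for $0<t<T$, $x\in\R$ and $h>0$,
\begin{align}
u(t,x+h)-u(t,x)&\le C\Big(\frac ht+\mu h+\omega(h)\Big),\label{ol}\\
\|u(t)\|_{L^\infty}&\le C\big(1+\mu+\mu^{2/3}t^{-1/3}\big).\label{height}
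\end{align}
In particular, if $\alpha>1$, then $u_x\le C(1+\mu+1/t)$ and $u(t)\in BV_\loc(\R)$.
\end{theorem}

Thus the one-sided modulus is $h\log^2(e/h)$ for the Burgers--Hilbert equation and $h^{1/2}\log(e/h)$ for the Whitham equation. The coefficient of $\omega$ does not depend on the data. Reversing time, as in \cite{MX}, bounds the lifespan of continuous solutions.

\begin{corollary}[Formation of discontinuities]\label{cor:life}
Let $u$ be a weak solution on $[0,T)$ that is continuous on $(0,T)\times\R$, and let $C$ be as in \eqref{ol}. If, for some $h>0$,
\[
d:=\esssup_x\big(u_0(x)-u_0(x+h)\big)\ge2C\big(\mu h+\omega(h)\big),
\]
then $T\le2Ch/d$.
\end{corollary}
\begin{proof}
See Appendix \ref{app:cor}.
\end{proof}

The remaining two theorems are proved in Section \ref{sec:opt}. The first applies to the Whitham, Burgers--Hilbert and fractional KdV equations.

\begin{theorem}[Optimality of the modulus]\label{thm:log}
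Let $0<\alpha\le1$. Assume \eqref{H}, and that $|K'(z)|\ge c_0|z|^{\alpha-3}$ near the origin for some $c_0>0$. There is $c=c(K)>0$ such that, for every sufficiently small $h$, some entropy solution with $\mu\le1$ satisfies
\[
u(t,x+h)-u(t,x)\ge c\,\omega(h)
\]
at a point $(t,x)$ with $h/t\le2(\log(e/h))^{-1/4}\omega(h)$. Hence \eqref{ol} fails, for every $C$, if $\omega$ is replaced by a function that is $o(\omega(h))$ as $h\to0$.
\end{theorem}

\begin{theorem}[Rough kernels]\label{thm:rough}
Let $s\in[0,1)$. There are $u_0\in L^2\cap L^\infty(\R)$ and $c>0$ with the following property. For every sufficiently small $h$ there is an odd $K\in C_c^\infty(\R)$ with $\|K\|_{L^1}+|K|_{TV^s}\le1$ whose entropy solution satisfies $u(1,x+h)-u(1,x)\ge c\,h^{(1+s)/2}$ for some $x$.
\end{theorem}

We leave two questions open. The first is uniqueness for $\alpha<1$. The second is whether the logarithms are needed at a fixed time, since $t\to0$ as $h\to0$ in Theorem \ref{thm:log}. For the Whitham equation the exponent $\frac12$ is optimal at every time, because the highest solitary wave \cite{TWW} is a continuous solution with a square-root cusp.

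\section{Existence of entropy solutions}\label{sec:ex}
This section uses Theorem \ref{thm:reg}, whose proof in Section \ref{sec:reg} does not depend on it.

\subsection{Regular kernels}\label{sec:regular}
Let $K\in C_c^1(\R)$ be odd and let $u_0\in L^2\cap L^\infty(\R)$. By the well-posedness theorem of \cite{MX}, problem \eqref{main} has a unique solution in Kru\v zkov's sense. It satisfies
\[
\|u(t)\|_{L^2}\le\|u_0\|_{L^2},\qquad\|u(t)\|_{L^\infty}\le e^{t\|K\|_{L^1}}\|u_0\|_{L^\infty},
\]
and $(t,u_0)\mapsto u(t)$ is continuous for the $L^2$ topology.

Here $P_x$ and $P_{xx}$ are bounded and continuous, so the classical variational theory applies \cite{CS}. It shows that $u$ is an entropy solution, with $t_0=0$ allowed, and that a characteristic $\gamma$ on $[0,t_1]$ has the following properties.
\begin{itemize}
\item It solves $\ddot\gamma=P_x(t,\gamma)$.
\item For $0<t<t_1$, $u(t)$ is continuous at $\gamma(t)$ with value $\dot\gamma(t)$. The same holds at $t_1$ if $U(t_1)$ is differentiable at $\gamma(t_1)$. In particular, distinct characteristics do not meet at interior times.
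\item $|\dot\gamma(0)|\le\|u_0\|_{L^\infty}$, and $\dot\gamma(0)=u_0(\gamma(0))$ if $u_0$ is continuous at $\gamma(0)$.
\end{itemize}

\subsection{Passing to the limit}
For $K$ as in \eqref{H} and $0<\e<\frac12$, set
\[
K^\e(z)=\big(1-\chi(z/\e)\big)\chi(\e z)K(z).
\]
These kernels are regular and satisfy \eqref{H} with $C\kappa$ in place of $\kappa$. As $\e\to0$, their two parts satisfy $G_0^\e\to G_0$ in $L^1$ and $K_1^\e\to K_1$ in $L^2$.

\begin{lemma}\label{lem:comp}
Let $\e_n\to0$, and let $u^n$ be the solutions with kernels $K^{\e_n}$ and bounded data of $L^2$ norm at most $\mu$. A subsequence converges in $L^1_\loc(\R)$, locally uniformly in $t>0$, to a function $u$ with $\|u(t)\|_{L^2}\le\mu$. For every $\delta>0$, $u(\delta+\cdot)$ is an entropy solution with kernel $K$.
\end{lemma}
\begin{proof}
Theorem \ref{thm:reg} and the identity $|f|=2f_+-f$ give, uniformly in $n$ and in $t\ge\delta$,
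\begin{equation}\label{L1mod}
\int_{-R}^R|u^n(t,x+h)-u^n(t,x)|\dd x\le C_{R,\delta,\mu}\,\omega(h),\qquad0<h\le1 .
\end{equation}
For $\varphi\in C_c^\infty(\R)$, the equation gives
\begin{equation}\label{tmod}
\Big|\frac{\mathrm d}{\mathrm dt}\int u^n\varphi\dd x\Big|\le C_\varphi(\mu+\mu^2).
\end{equation}
Together with \eqref{height}, these bounds yield a convergent subsequence. Along it, $P^n\to P$ and, after adding constants, $U^n\to U$, locally uniformly for $t>0$. So $u$ solves the equation. By \eqref{speed}, characteristics of $u^n$ on $[t_0,t_1]$ that end at $x$ converge uniformly along a subsequence. The kinetic term is lower semicontinuous, so the limit is a characteristic of $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Apply Lemma \ref{lem:comp} to bounded truncations of $u_0$, with $\mu=\|u_0\|_{L^2}$. By \eqref{tmod}, $u(t)\rightharpoonup u_0$ as $t\to0$. The bound $\|u(t)\|_{L^2}\le\|u_0\|_{L^2}$ makes this convergence strong.
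\end{proof}

\section{One-sided regularity for entropy solutions}\label{sec:reg}
Throughout this section $u$ is an entropy solution.

\subsection{Preliminary results}
Put $L(r)=r\log(e+1/r)$.

\begin{lemma}\label{lem:ker}
There are even functions $k_y\ge0$, $0<y\le1$, such that for $0<r\le y$ and $p\in\R$,
\begin{gather}
r|\Delta_r^2G_0(rz)|\le Ck_y(z),\label{k1}\\
|\Delta_r^2P(t,x)|\le C\int k_y(z)\,|u(t,x+rz)-p|\dd z+C\mu r^2,\label{k2}\\
\int k_y(z)(1+|z|)\dd z\le C\lambda(y),\qquad\int k_y(z)L(y|z|)\dd z\le Cy\,\omega(y).\label{k3}
\end{gather}
\end{lemma}
\begin{proof}
The function $\varphi(z)=|\int_{|z|}^1\zeta^{\alpha-2}\dd\zeta|$ is locally integrable, and \eqref{G0} gives $|G_0(rz)-G_0(r)|\le Cr^{\alpha-1}\varphi(z)$. Define
\[
k(z)=\begin{cases}\varphi(z+1)+\varphi(z-1)+2\varphi(z),&|z|<2,\\|z|^{\alpha-3},&|z|\ge2,\end{cases}
\qquad k_y(z)=k(z)\min\{y,1/|z|\}^\alpha .
\]
Using the bound on $G_0''$ when $|z|\ge2$, we get $r|\Delta_r^2G_0(rz)|\le Cr^\alpha k(z)$ for all $z$. The left-hand side vanishes if $r|z|>2$, so \eqref{k1} follows. Since $\Delta_r^2G_0$ has mean zero and $\|K_1'*u\|_{L^\infty}\le C\mu$, so does \eqref{k2}.

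The first integral in \eqref{k3} is at most
\[
Cy^\alpha+Cy^\alpha\int_1^{1/y}z^{\alpha-2}\dd z+C\int_{1/y}^\infty z^{-2}\dd z\le C\lambda(y).
\]
If $\alpha\le1$, the second bound follows from $L(y|z|)\le(1+|z|)L(y)$. If $\alpha>1$, put $\delta=\frac{\alpha-1}2$. Then $L(r)\le C(r+r^{1-\delta})$, and the same splitting gives $\int k_y|z|^{1-\delta}\dd z\le Cy^{1+\delta}$. So the second integral is at most $Cy^2$.
\end{proof}

Given a characteristic $\gamma$, we write
\begin{equation}\label{v}
v(t,y)=u(t,\gamma(t)+y)-\dot\gamma(t).
\end{equation}
The next lemma is the key step. Its conclusion is two-sided and does not involve the height of $u$.

\begin{lemma}\label{lem:key}
Let $\gamma$ be a characteristic on an interval $I$ of length $\ell$. Suppose $|u|\le M$ on $I\times\R$, where $1+\mu\le M\le1/\ell$. Let $\theta\colon I\to[0,1]$ be positive in the interior and zero at the endpoints, with $|\dot\theta|\le4/\ell$. Then, for a.e.\ $y\in\R$,
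\[
Q(y):=\Big(\frac1\ell\int_I|v(t,y\theta(t))|^2\dd t\Big)^{1/2}\le C\Big(\frac{|y|}\ell+\lambda(|y|)\Big).
\]
\end{lemma}
\begin{proof}
By Fubini's theorem, \eqref{id} holds for both curves $\gamma\pm y\theta$ for a.e.\ $y>0$. They have the same endpoints as $\gamma$, so the increment of $U$ along each is $\A(\gamma)$. Adding the two identities gives
\[
\frac12\sum_\pm\int_I\big(v(t,\pm y\theta)\mp y\dot\theta\big)^2\dd t=y^2\int_I\dot\theta^2\dd t+\int_I\Delta_{y\theta}^2P(t,\gamma)\dd t .
\]
For $y\le1$, apply \eqref{k2} with $r=y\theta(t)$ and $p=\dot\gamma(t)$, and then the Cauchy--Schwarz inequality in $t$. As $\mu\le\ell^{-2}$, we obtain
\begin{equation}\label{closed}
Q(y)^2+Q(-y)^2\le C\frac{y^2}{\ell^2}+C\int k_y(z)Q(yz)\dd z .
\end{equation}
For $\delta>0$, let
\[
\psi(y)=\delta+|y|/\ell+\lambda(|y|),\qquad S=\esssup Q/\psi .
\]
By \eqref{speed} we have $Q\le3M\le3/\ell$. Hence $S<\infty$, and $Q\le3\psi$ for $|y|\ge1$. Since $\psi(yz)\le(1+|z|)\psi(y)$, \eqref{closed} and \eqref{k3} give, for a.e.\ $|y|\le1$,
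\[
Q(y)^2\le C\psi(y)^2+CS\lambda(|y|)\psi(y)\le C(1+S)\psi(y)^2 .
\]
Thus $S^2\le C(1+S)$, so $S\le C$ independently of $\delta$. Let $\delta\to0$.
\end{proof}

\subsection{Deriving the one-sided estimate}

\begin{proposition}\label{prop:semi}
Let $0<\tau_0<t$. Suppose $|u|\le M$ on $[t-\tau_0,t]\times\R$, where $M\ge1+\mu$. Then, for $x\in\R$ and $0<h\le1$,
\[
\Delta_h^2U(t,x)\le Ch\,\Omega(h),\qquad\Omega(h):=\frac h{\tau_0}+Mh+\omega(h).
\]
\end{proposition}
\begin{proof}
Let $\tau=\min\{\tau_0,1/M,h/\lambda(h)\}$, and let $\gamma$ be a characteristic on $[t-\tau,t]$ ending at $x$. We parametrize curves by the time $\sigma\in[0,\tau]$ that remains until $t$. Put $\theta=\min\{1,2(1-\sigma/\tau)\}$. The curves $\gamma\pm h\theta$ start where $\gamma$ does and end at $x\pm h$. Therefore
\begin{equation}\label{semi1}
\begin{split}
\Delta_h^2U(t,x)&\le\A(\gamma+h\theta)+\A(\gamma-h\theta)-2\A(\gamma)\\
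&=\frac{2h^2}\tau+\int_0^\tau\Delta_{h\theta}^2P(t-\sigma,\gamma)\dd\sigma .
\end{split}
\end{equation}
For $j\ge0$, let $\ell_j=2^{-j}\tau$ and $\theta_j=\min\{1,4\sigma/\ell_j,2(1-\sigma/\ell_j)\}$ on $[0,\ell_j]$. Then $\theta=\theta_0$ on $[\tau/4,\tau]$, and $\theta=\theta_j$ on $[\ell_j/4,\ell_j/2]$ for $j\ge1$. These intervals cover $(0,\tau]$. Apply Lemma \ref{lem:key} to each $\theta_j$, and use also $|v|\le3M$ and $M\ell_j\le2^{-j}$. For a.e.\ $y$ we get
\begin{align*}
\int_0^\tau|v(t-\sigma,y\theta)|\dd\sigma&\le C\sum_{j\ge0}\Big(\min\{2^{-j},|y|\}+\ell_j\lambda(|y|)\Big)\\
&\le C\big(L(|y|)+\tau\lambda(|y|)\big).
\end{align*}
By \eqref{k2} and \eqref{k3}, the integral in \eqref{semi1} is now at most
\[
C\int k_h(z)\big(L(h|z|)+\tau\lambda(h|z|)\big)\dd z+C\mu\tau h^2\le C\big(h\omega(h)+\tau\lambda(h)^2+h^2\big).
\]
Finally, $\tau\lambda(h)^2\le h\lambda(h)$ and $h/\tau\le\Omega(h)$.
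\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
In the setting of Proposition \ref{prop:semi}, let
\[
q_h(x)=\frac{U(t,x+h)-U(t,x)}h .
\]
Then $q_{2r}(x)-q_r(x)=\Delta_r^2U(t,x+r)/(2r)\le C\Omega(r)$. Sum this over $r=2^{-j}h$, $j\ge1$, and argue likewise with backward difference quotients. At every point where $U(t)$ is differentiable we obtain
\begin{equation}\label{quot}
q_h(x)-C\Omega(h)\le u(t,x)\le q_h(x-h)+C\Omega(h).
\end{equation}
Hence
\begin{equation}\label{pre}
u(t,x+h)-u(t,x)\le C\Omega(h)
\end{equation}
whenever $x$ and $x+h$ are such points. It follows that $u(t)$ has one-sided limits everywhere, and \eqref{pre} extends to its left-continuous representative. Since $|q_h|\le\mu h^{-1/2}$, \eqref{quot} also gives
\begin{equation}\label{pre2}
\|u(t)\|_{L^\infty}\le\mu h^{-1/2}+C\Omega(h),\qquad0<h\le1 .
\end{equation}

To remove $M$, we may assume $\mu>0$. Put $\beta(t)=1+\mu+\mu^{2/3}t^{-1/3}$. For $\delta,t_1>0$ with $\delta+t_1<T$, the quantity
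\[
S=\sup_{0<t\le t_1}\|u(\delta+t)\|_{L^\infty}/\beta(t)
\]
is finite. If $S\ge1$, apply \eqref{pre2} at time $\delta+t$ with
\[
\tau_0=t/2,\qquad M=2S\beta(t),\qquad h=h_0\min\{1,(\mu t)^{2/3}\},
\]
where $0<h_0\le1$. This gives $S\le Ch_0^{-1/2}+Ch_0S$. Choosing $h_0$ small yields $S\le C$, and $\delta\to0$ proves \eqref{height}.

We may now take $\tau_0=t/2$ and $M=C\beta(t)\le C(1+\mu+1/t)$ in \eqref{pre}. This proves \eqref{ol} for $h\le1$, and larger $h$ follow by subdivision.
\end{proof}

\section{Optimality}\label{sec:opt}

\subsection{The logarithms}
We prove Theorem \ref{thm:log}. The solution will have a characteristic $\gamma$ with a rarefaction wave on its left and a perfectly focusing compression wave on its right. The data that achieve this are found by a fixed point argument.

The substitution $u\mapsto-u(t,-x)$ changes $K$ into $-K$ and preserves \eqref{ol}. We may therefore assume $K'(z)\le-c_0z^{\alpha-3}$ on $(0,z_0]$, with $z_0\le\frac12$. For small $h$, set
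\[
\Lambda=\log\frac eh,\qquad T=\Lambda^{-3/4}\frac h{\lambda(h)},\qquad\tau=\frac T\Lambda,\qquad I_*=[T-\tau,T].
\]
Then $T\to0$ as $h\to0$. Moreover $\tau/h\ge h^{-\alpha/2}$, $h/T=\Lambda^{-1/4}\omega(h)$, and
\begin{equation}\label{par}
T\lambda(R)\le\Lambda^{-3/4}R,\qquad T\omega(R)\le\Lambda^{1/4}R\qquad(R\ge h).
\end{equation}
Until the last paragraph we work with the regular kernel $K^\e$, where $\e$ is small in terms of $h$. Constants may depend on $K$ but not on $h$ or $\e$. The symbol $o(\cdot)$ refers to $h\to0$, uniformly in $\e$.

\medskip\noindent\emph{Step 1: the data.}
Let $X=\{f\in L^2(0,T):|f|\le2\}$. For $f\in X$, let $u_0$ equal $-1$ on $(-4T,0)$, $f$ on $(0,T)$, and $0$ elsewhere. Then $\mu\le1$. Put $M=\max\{2,\sup_{[0,T]\times\R}|u|\}$. By Lemma \ref{lem:min}, the velocity of any minimizer of the action on a subinterval of $[0,T]$ oscillates by at most $o(1)M$. Following characteristics back to time $0$ gives $M\le2+o(1)M$. Hence $M\le3$, and these oscillations are $o(1)$.

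Let $A(x)$ be the least action of a curve from $(0,x)$ to $(T,0)$. This function is semiconcave, uniformly in $f$, with a constant depending on $\e$ and $T$. Where $A'(x)$ exists, $-A'(x)$ is the initial velocity of a minimizer, so it equals $-x/T+o(1)$. Thus $f\mapsto-A'|_{(0,T)}$ maps $X$ into a subset of $X$ that is bounded in $BV$, hence precompact. The map is continuous, because $L^2$ convergence of $f$ implies locally uniform convergence of $P$ and therefore of $A$. Schauder's theorem gives a fixed point, which we use from now on. For this choice, $U(0,\cdot)+A$ is constant on $[0,T]$.

Consider a characteristic from $(0,x_0)$ to $(T,x)$ with $-T/2\le x\le0$. It has $x_0>-4T$, and its initial velocity is $(x-x_0)/T+o(1)$. That velocity would be $-1$ if $x_0<0$, and $0$ if $x_0>T$. Both are impossible, so $x_0\in[0,T]$. Taking $x=0$ shows that $U(T,0)=U(0,x_0)+A(x_0)$ for \emph{all} $x_0\in[0,T]$. We conclude:
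\begin{itemize}
\item[(a)] Each $(0,x_0)$ with $x_0\in[0,T]$ is joined to $(T,0)$ by a characteristic. Fix one, $\gamma$, with $x_0=0$.
\item[(b)] Each characteristic ending at $(T,x)$ with $-T/2\le x<0$ starts at $(0,0)$, since it cannot cross $\gamma$.
\end{itemize}
All characteristics below are defined on $[0,T]$.

\medskip\noindent\emph{Step 2: the potential near a characteristic.}
For a characteristic $\eta$ and $0<R\le1$, put
\[
\Pi(t,R)=\sup\big\{|\Delta_r^2P(t,x)|:0<r\le R,\ |x-\eta(t)|\le R\big\}.
\]
Cover $(0,T)$ by the intervals $J=[\ell,2\ell]$ and $J=[T-2\ell,T-\ell]$, where $\ell=T/4,T/8,\dots$. We claim that
\begin{equation}\label{PiJ}
\int_J\Pi(t,R)\dd t\le C\lambda(R)\min\{\ell,R+\ell\omega(R)\}.
\end{equation}
Define $v$ as in \eqref{v}, relative to $\eta$. For any $R>0$, $y'\in(R,2R)$ and $t\in J$, \eqref{ol} gives
\[
\sup_{|y|\le R}|v(t,y)|\le|v(t,y')|+|v(t,-y')|+C\big(R/\ell+\omega(R)\big).
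\]
Apply Lemma \ref{lem:key} on the concentric interval of length $2\ell$, with $\theta=1$ on $J$. It shows that the left-hand side has integral at most $C(R+\ell\omega(R))$ over $J$. The integral is also at most $6\ell$. Now use these bounds at radius $R(1+|z|)$ in \eqref{k2}, and apply \eqref{k3}. This proves \eqref{PiJ}.

Summing \eqref{PiJ} over $J$ and using \eqref{par}, we get, for $h\le R\le1$ and $h\le\rho\le\frac12$,
\begin{gather}
\int_0^T\Pi(t,R)\dd t\le C\lambda(R)\big(L(R)+T\omega(R)\big)\le CR\omega(R),\label{Pi1}\\
\sum_J\int_J\Pi\big(t,4\rho\sqrt{\ell/T}\big)\dd t\le C\lambda(\rho)\big(\rho+T\omega(\rho)\big)\le C\Lambda^{-1/2}\frac{\rho^2}T.\label{Pi2}
\end{gather}

\medskip\noindent\emph{Step 3: pairs of characteristics.}
Write two characteristics as $m\pm D/2$, and define $\Pi$ relative to either of them. For any Lipschitz function $B$,
\begin{equation}\label{mid}
\A(m+B/2)+\A(m-B/2)-2\A(m)=\int\Big(\tfrac14\dot B^2+\Delta_{B/2}^2P(t,m)\Big)\dd t .
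\end{equation}
Let $\bar D$ be the affine function that agrees with $D$ at the ends of an interval $I$. Since characteristics minimize the action, \eqref{mid} on $I$ is no larger for $B=D$ than for $B=\bar D$. Hence
\begin{equation}\label{pair}
\int_I\big|(D-\bar D)'\big|^2\dd t\le8\int_I\Pi\big(t,\max\{|D|,|\bar D|\}\big)\dd t .
\end{equation}
We draw two consequences.

First, suppose $|I|\le\tau$ and $|D|\le R$ on $I$, where $h\le R\le1$. By \eqref{Pi1} and \eqref{par},
\begin{equation}\label{straight}
|D-\bar D|\le C\sqrt{\tau R\omega(R)}\le C\Lambda^{-3/8}R\quad\text{on }I .
\end{equation}

Second, suppose $D(0)=0$ and $|D(T)|\le d$, where $h\le d\le T$. Take $I=[0,T]$ and set
\[
E=\int_0^T\dot D^2\dd t,\qquad\rho=\max\{h,\sqrt{TE}\}\le6T .
\]
By the Cauchy--Schwarz inequality, on each $J$,
\begin{equation}\label{env}
|D|,|\bar D|\le\begin{cases}4\rho\sqrt{\ell/T},&J\subset[0,T/2],\\ \max\{4\rho\sqrt{\ell/T},2d\},&J\subset[T/2,T].\end{cases}
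\end{equation}
So \eqref{pair}, \eqref{Pi1} and \eqref{Pi2} give
\[
E\le\frac{d^2}T+C\Lambda^{-1/2}\Big(E+\frac{h^2}T\Big)+Cd\,\omega(d).
\]
Absorbing $E$ and using \eqref{par}, we obtain
\begin{equation}\label{slow}
TE\le C\Lambda^{1/4}d^2,\qquad\int_{I_*}|\dot D|\dd t\le\sqrt{\tau E}\le C\Lambda^{-3/8}d .
\end{equation}

\medskip\noindent\emph{Step 4: the two sides of $\gamma$.}
From now on $v$ is taken relative to $\gamma$, so $v(t,0)=0$ for $0<t<T$. By \eqref{ol} and \eqref{par}, for $t\in I_*$ and $R\ge h$,
\begin{equation}\label{b}
v(t,y')-v(t,y)\le b(R):=C\Lambda^{-3/4}R/\tau\qquad\text{if }0\le y'-y\le3R .
\end{equation}
Write $v=w-v_-\mathbf 1_{\{y>0\}}$, where $v_-=\max\{-v,0\}$. We claim that
\begin{align}
\int_{I_*}\sup_{|y|\le R}|w(t,y)|\dd t&\le C\Lambda^{-3/8}R&&(R\ge h),\label{left}\\
\int_{I_*}v_-(t,y)\dd t&\ge c\Lambda y&&(h\le y\le\sqrt{h\tau}).\label{right}
\end{align}

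For $R>T/4$, \eqref{left} follows from $|v|\le6$. For $R\le T/4$, take a characteristic $\eta$ ending at $(T,-2R)$, and let $D=\gamma-\eta$. By (b) and \eqref{slow}, $R\le D\le3R$ on $I_*$. Since $v(t,-D)=-\dot D$, \eqref{b} gives
\[
-b(R)\le v\le|\dot D|+b(R)\ \text{ on }[-R,0],\qquad v\le b(R)\ \text{ on }[0,R].
\]
Integrating and using \eqref{slow} proves \eqref{left}.

For \eqref{right}, let $h\le y\le\ell\le\tau$. The characteristics $\zeta$ in (a) form a compact set in the uniform topology. Consider the starting points of those with $(\zeta-\gamma)(T-\ell)\le y/2$, and the starting points of those with $(\zeta-\gamma)(T-\ell)\ge y/2$. These two sets are closed and cover $[0,T]$. The first contains $0$. The second contains $T$, because a curve from there has $\dot\zeta-\dot\gamma=-1+o(1)$. So the two sets intersect.

By \eqref{slow} with $d=h$, two characteristics with common endpoints differ by $o(h)$ on $I_*$. Hence there is $\zeta$ for which $D=\zeta-\gamma$ satisfies $D(T-\ell)=y/2+o(y)$ and $D(T)=0$. Apply \eqref{straight} on $I=[T-\ell,T]$ with $R=\max\{y,\max_I|D|\}$. It shows that $R=y$ and that $D(T-\ell/2)=y/4+o(y)$. By \eqref{b}, $v(t,y)\le\dot D(t)+b(y)$ on $I$, and therefore
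\[
\int_{T-\ell}^{T-\ell/2}v(t,y)\dd t\le-\frac y4+o(y)\le-\frac y8 .
\]
If $y\le\sqrt{h\tau}$, at least $c\Lambda$ of the values $\ell=2^{-j}\tau$ are admissible. Summing over them proves \eqref{right}.

\medskip\noindent\emph{Step 5: conclusion.}
Let $\eta$ be a characteristic ending at $(T,-2h)$, and put $D=\gamma-\eta$ and $m=(\gamma+\eta)/2$. All three curves $\gamma,\eta,m$ start at $(0,0)$, and $m$ ends at $-h$. So \eqref{mid} gives
\begin{equation}\label{low}
\Delta_h^2U(T,-h)\ge\A(\gamma)+\A(\eta)-2\A(m)\ge\int_0^T\Delta_{D/2}^2P(t,m)\dd t .
\end{equation}

On $[0,T-\tau]$ we use \eqref{env} with $d=2h$, where $\rho^2\le C\Lambda^{1/4}h^2$ by \eqref{slow}. Only $O(\log\Lambda)$ of the intervals $J\subset[T/2,T]$ meet $[0,T-\tau]$. By \eqref{Pi2} and \eqref{PiJ}, this part of the integral has absolute value at most
\[
C\Lambda^{-1/4}\frac{h^2}T+C\lambda(h)\big(h\log\Lambda+T\omega(h)\big)=o(h\omega(h)).
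\]

On $I_*$ we have $r:=D/2=h+o(h)$ by \eqref{slow}, and
\[
\Delta_r^2P(t,m)=\int\Delta_r^2G_0^\e(y+r)\,v(t,y)\dd y+O(h^2).
\]
By \eqref{k1}, \eqref{k3} and \eqref{left}, the part $w$ of $v$ contributes $O(\Lambda^{-3/8}h\lambda(h))$ after integration in time. It remains to treat $-v_-\mathbf 1_{\{y>0\}}$. The range $y>z_0/2$ contributes $O(h^2)$. So does the range $0<y<\e$, if $\e$ is small enough in terms of $h$. For $\e\le y\le z_0/2$, the assumption on $K'$ gives
\[
-\Delta_r^2G_0^\e(y+r)\ge ch^2(y+h)^{\alpha-3}.
\]
Combining these estimates with \eqref{right} and \eqref{low}, we find
\begin{align*}
\int_{-2h}^{-h}\big(u(T,x+h)-u(T,x)\big)\dd x&=\Delta_h^2U(T,-h)\\
&\ge c\Lambda h^2\int_h^{\sqrt{h\tau}}y^{\alpha-2}\dd y-o(h\omega(h))\ge c\,h\,\omega(h).
\end{align*}

Finally, let $\e\to0$ with $h$ fixed. By Lemma \ref{lem:comp}, this inequality passes to a limit $u$ for which $u(T/2+\cdot)$ is an entropy solution with kernel $K$ and $\mu\le1$. That solution has the required property at $t=T/2$. \qed

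\subsection{Rough kernels}
We prove Theorem \ref{thm:rough}, with $3h$ in place of $h$. The idea is that a stationary shock, seen through a bump in the kernel, creates a narrow potential well at a distance.

Fix an even $\psi\in C_c^\infty(-1,1)$ with $0\le\psi\le1=\psi(0)$. For a small constant $\delta>0$, put $q=2\delta h^{1+s}$ and
\[
\Gamma(z)=\frac q2\Big[\psi\Big(\frac{z-20}h\Big)-\psi\Big(\frac{z+20}h\Big)\Big],\qquad G=\Gamma',\qquad K=\Gamma''.
\]
Then $K$ is odd, and
\[
\|G\|_{L^1}\le Cq,\qquad\|K\|_{L^1}\le C\delta h^s,\qquad\|K'\|_{L^1}\le C\delta h^{s-1}.
\]
Hence $|K|_{TV^s}\le C\delta$. Take $U(0,x)=(4-|x|)_+$ and $u_0=U_x(0,\cdot)$. Changing $P$ by a function of time, we may use $P=G*u=K*U$. For small $\delta$ and $t\le1$ we have $|u|\le\frac32$ and $|P|\le Cq$.

Let $\bar U$ be the Lax--Oleinik solution with the same datum and zero potential. Then $|U-\bar U|\le Cq$ for $t\le1$. Moreover, $\bar U=4-t/2-|x|$ for $|x|\le3$, and $\bar U=0$ for $|x|\ge4$. Thus $K*\bar U=\Gamma*\bar U_{xx}=-2\Gamma$ on $[18,22]$. For small $\delta$ it follows that
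\[
\Big|P(t,x)+q\,\psi\Big(\frac{x-20}h\Big)\Big|\le C\delta q\le\frac q8\qquad(t\le1,\ |x-20|\le2).
\]

A characteristic ending at $(1,20\pm3h)$ stays in $[18,22]$. We compare it with a curve ending at $(1,20)$, distinguishing two cases.

If the characteristic never meets $[20-h,20+h]$, then $U(1,20\pm3h)\ge-q/8$. The constant curve at $20$ gives $U(1,20)\le-7q/8$. The difference is at least $3q/4$, which exceeds $h\sqrt q$ for small $h$ because $s<1$.

Otherwise, let $(1-\tau,y)$ be its last point in that interval. Then
\[
U(1,20\pm3h)\ge U(1-\tau,y)+\frac{2h^2}\tau-\frac{q\tau}8 .
\]
Moving from $y$ to $20$ in time $\tau/2$ and then resting gives
\[
U(1,20)\le U(1-\tau,y)+\frac{h^2}\tau-\frac{q\tau}2+\frac{q\tau}8 .
\]
The difference is at least $h^2/\tau+q\tau/4\ge h\sqrt q$.

Consequently $\Delta_{3h}^2U(1,20)\ge2h\sqrt q$. So for some $x$,
\[
u(1,x+3h)-u(1,x)\ge\tfrac23\sqrt q=c\,h^{(1+s)/2}.
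\]
This proves the theorem. \qed

\appendix

\section{Auxiliary results}
It follows from \eqref{G0} that $\|G_0(\cdot+d)-G_0\|_{L^1}\le C|d|^a$. So if $|u|\le M$, then
\begin{equation}\label{Phol}
|P(t,x)-P(t,y)|\le N\big(|x-y|^a+|x-y|\big),\qquad N=C(M+\mu).
\end{equation}
The next lemma is a Campanato-type argument; compare \cite{CC}.

\begin{lemma}\label{lem:min}
Assume \eqref{Phol}. If $\eta$ minimizes the action on $I$ among curves with the same endpoints, then the oscillation of $\dot\eta$ on $I$ is at most $C\big((N|I|^a)^{1/(2-a)}+N|I|\big)$.
\end{lemma}
\begin{proof}
For an interval $J\subset I$, let $V_J$ be the root mean square deviation of $\dot\eta$ from its mean over $J$. The curve is within $|J|V_J$ of its chord over $J$. Comparing their actions gives $V_J^2\le2N\big((|J|V_J)^a+|J|V_J\big)$, and hence
\[
V_J\le C\big((N|J|^a)^{1/(2-a)}+N|J|\big).
\]
The mean of $\dot\eta$ changes by at most $V_J$ on passing to a half of $J$. Sum over dyadic intervals shrinking to a Lebesgue point.
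\end{proof}

Kru\v zkov's inequalities \cite{Kr} state that
\begin{equation}\label{kruz}
\Phi(u)_t+\Psi(u)_x\le\Phi'(u)\,K*u
\end{equation}
in distributions, for all smooth convex $\Phi$ and $\Psi'(u)=u\Phi'(u)$.

\begin{lemma}\label{lem:kr}
A weak solution with $K*u\in L^1_\loc((0,T)\times\R)$ that satisfies \eqref{kruz} is an entropy solution. If $\alpha>\frac12$, every entropy solution has these two properties.
\end{lemma}
\begin{proof}
Fix $0<t_0<t_1<T$, and let $P^n$ be mollifications of $P$ in $x$. Let $U^n$ be the Lax--Oleinik solution with potential $P^n$ and datum $U(t_0)$. Then $u^n=U^n_x$ is Kru\v zkov's solution with source $P^n_x$. The $P^n$ satisfy \eqref{Phol} uniformly, so Lemma \ref{lem:min} bounds the $u^n$ uniformly. Since $P^n_x\to K*u$ in $L^1_\loc$, Kru\v zkov's local $L^1$ estimate gives $u^n\to u$ in $C([t_0,t_1],L^1_\loc)$. Thus $U^n\to U$ locally uniformly, and characteristics pass to the limit as in Lemma \ref{lem:comp}.

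Conversely, let $u$ be an entropy solution and $\alpha>\frac12$. Then $u$ satisfies \eqref{L1mod}. As $\int_0^1z^{\alpha-2}\omega(z)\dd z<\infty$ and $K$ is odd, $K*u\in L^1_\loc$. Let the subscript $\delta$ denote convolution in $x$ with a symmetric decreasing mollifier of width $\delta$, and put $R_\delta=\frac12((u^2)_\delta-u_\delta^2)\ge0$. Then
\[
\Phi(u_\delta)_t+\Psi(u_\delta)_x=\Phi'(u_\delta)(K*u)_\delta-\big(\Phi'(u_\delta)R_\delta\big)_x+\Phi''(u_\delta)R_\delta\,\partial_xu_\delta .
\]
On compact sets, \eqref{L1mod} gives $\|R_\delta\|_{L^1}=O(\omega(\delta))$, and \eqref{ol} bounds $\partial_xu_\delta$ from above by $O(\omega(\delta)/\delta)$. Since $\omega(\delta)^2/\delta\to0$, we obtain \eqref{kruz} in the limit.
\end{proof}

\section{Proof of Corollary \ref{cor:life}}\label{app:cor}
For a continuous weak solution, $U$ is of class $C^1$. By \eqref{id}, every solution of $\dot\gamma=u(t,\gamma)$ is then a characteristic, and Peano's theorem provides one through each point. So continuous weak solutions are entropy solutions.

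Let $0<t_1<T$. Since $K$ is odd, $u(t_1-t,-x)$ is a continuous weak solution on $[0,t_1)$. Apply \eqref{ol} to it, and let first $t\to t_1$ and then $t_1\to T$. This gives
\[
d\le C\big(h/T+\mu h+\omega(h)\big)\le Ch/T+d/2,
\]
so $T\le2Ch/d$. \qed

\end{document}
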